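# A short proof of Siebert's formula for virtual pullbacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Webb expressed the virtual pullback along a DM-type morphism of algebraic stacks in terms of a Segre class and the Chern classes of the obstruction theory. We give a short proof of their theorem, in the same generality and with integer coefficients. It rests on one identity for projective bundles, used twice, and one computation with a Rees algebra.

## 1. The theorem

Stacks are algebraic and of finite type over a field, and $A_*$ denotes Kresch's integral Chow groups [Kr]. Ranks are taken to be constant, by working on connected components. Infinite sums lie in $\prod_d A_d$ and are bounded above in dimension, so total Chern classes and their inverses act on them. We write $\{-\}_d$ for the part of dimension $d$.

**Triples.** The group $A_*(Y)$ is generated by the classes of *triples* $(V,E,T)$, that is, diagrams
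$$V\xrightarrow{\ i\ }E\xrightarrow{\ p\ }T\xrightarrow{\ g\ }Y$$
with $g$ projective, $p$ a vector bundle, and $V$ an integral closed substack of $E$. The dimension of the triple is $\dim V-\operatorname{rk}E$. We extend the notation linearly to cycles on $E$.

Fix a triple. For a stack $S$ over $Y$, write $S_V,S_E,S_T$ for its base changes, keep the names $i,p,g$ for the maps between them, and put
$$\tau_S=g_*(p^*)^{-1}i_*\colon\ A_*(S_V)\longrightarrow A_{*-\operatorname{rk}E}(S).$$

**Segre classes.** A cone $C$ over a stack $S$ is a dense open substack of its projective completion $q\colon\overline C=\mathbb P(C\oplus1)\to S$. We write $h=c_1(\mathcal O(1))$ on any projectivization, and set
$$s(C)=q_*\big((1-h)^{-1}\cap[\overline C]\big).$$
A *global presentation* of a cone stack $\mathfrak D$ is an isomorphism of cone stacks $\mathfrak D\cong[C/K]$, where $K$ is a vector bundle acting on the cone $C$ through a morphism of cones $K\to C$. Given one, set $s(\mathfrak D)=c(K)\cap s(C)$.

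**Obstruction theories.** Let $f\colon X\to Y$ be of DM type, with $X$ stratified by global quotient stacks. Let $\phi\colon\mathbb E\to\mathbb L_{X/Y}$ be a perfect obstruction theory, and suppose $\mathbb E$ is globally isomorphic to a complex $[\mathcal E^{-1}\to\mathcal E^0]$ of locally free sheaves. Put
$$N_a=\operatorname{Spec}\operatorname{Sym}\mathcal E^{-a},\qquad r=\operatorname{rk}\mathbb E=\operatorname{rk}N_0-\operatorname{rk}N_1,\qquad c(\mathbb E^\vee)=c(N_0)\,c(N_1)^{-1}.$$

**Theorem.** *Let $(V,E,T)$ be a triple of dimension $d$ on $Y$.*

*(a) The intrinsic normal cone $\mathfrak C_{X_V/V}$ has a global presentation. The class*
$$s(f;V,E,T):=\tau_X\,s(\mathfrak C_{X_V/V})$$
*is independent of the presentation, so it depends only on $f$ and the triple.*

*(b) The virtual pullback is given by*
$$f^!_\phi[(V,E,T)]=\big\{c(\mathbb E^\vee)^{-1}\cap s(f;V,E,T)\big\}_{d+r}.$$
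*In particular, $f^!_\phi$ does not depend on $\phi$.*

*(c) The class inside the braces has no terms of dimension less than $d+r$.*

### Previous work

Fulton computed the intersection of a cone with the zero section of a vector bundle over a scheme [Fu, Example 4.1.8]. Siebert used this to obtain the formula for virtual fundamental classes, assuming an embedding in a smooth space [Si, Theorem 4.6]. Virtual pullbacks are due to Manolache [Ma], building on [BF] and [Kr].

Parts (a) and (b) are the main theorem of Lu and Webb [LW, Theorem 3.4.1]. Theirs is the only earlier proof I know in this generality. One could shorten its first step by quoting the compatibility of virtual pullback with pushforward and flat pullback ([Ma, Theorem 4.1]; see also [HHS, Appendix B]). That would only move the comparison of deformation spaces into the quoted theorem. We use neither these compatibilities nor any lemma of [LW].

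### What is new

The contribution is the proof, with (c) as a by-product. Like the earlier proofs, it follows the definition of $f^!_\phi$: specialize to a cone, then intersect with the zero section. It removes three pieces of machinery.

1. **No comparison of deformation spaces.** Lu and Webb form deformation spaces over each of $V,E,T,Y$. They relate these by two base change theorems, each proved through the four stages of the construction [LW, §2]. We use only the deformation space of $f$ and take one closure. What remains is an equality of two closed substacks, which can be checked in an affine chart (Lemma 3).

2. **No reduction to split sequences of cones.** For (a), Lu and Webb transfer [Fu, Example 4.1.6] to stacks, which requires a further lemma on regular sections [LW, Appendix B]. We replace a projective cone by a birational projective bundle and apply the Whitney formula (Lemma 2). The same projective bundle identity proves Fulton's zero section formula on stacks (Lemma 1), which [LW] leaves to the reader.

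3. **No intermediate normal cones.** The cones over $E$ and $T$, and the manipulation of Kresch's equivalence relation in [LW, §3.4], are replaced by the naturality of $\tau$.

The techniques are classical. The closure in Lemma 3 is modelled on [Fu, Proposition 5.2]. The bundle in Lemma 2 is the usual resolution of a linear projection. The computation in Lemma 1 is the one behind Aluffi's "shadow" of a class [Al, §4].

## 2. Standard facts and definitions

### 2.1. Chow groups

We use the following from [Kr, Theorem 2.1.12 and §2.2].

Flat pullback and projective pushforward are functorial, commute in fibre squares, and extend the usual operations on cycles. Chern classes commute with these operations and with each other, and satisfy the Whitney formula. Pullback $p_N^*$ to a vector bundle $N$ is an isomorphism. The same holds for a vector bundle stack over a base stratified by global quotients.

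Let $F$ be a vector bundle of rank $n+1$ on $S$, with bundle of lines $\rho\colon\mathbb P(F)\to S$. Every class in $A_m(\mathbb P(F))$ has the form $\sum_{j=0}^n h^j\cap\rho^*\alpha_j$ with $\alpha_j\in A_{m-n+j}(S)$. Moreover,
$$\rho_*\Big(\frac{h^j}{1-h}\cap\rho^*\alpha\Big)=c(F)^{-1}\cap\alpha\qquad(0\le j\le n).\tag{1}$$
This combines the definition of $c(F)$, as the inverse of the total Segre class of $F$, with the vanishing of $\rho_*(h^a\cap\rho^*\alpha)$ for $a<n$.

### 2.2. The maps $\tau$

Each of $i_*$, $p^*$, $g_*$ commutes with flat pullback and projective pushforward along morphisms of $Y$-stacks, and with Chern classes of bundles on $S$. Hence so does $\tau$. We call this *naturality*.

For a cycle $\gamma$ on $S_V$ we have
$$\tau_S[\gamma]=[(\gamma,S_E,S_T)].\tag{2}$$
Indeed, regard $\gamma$ as a cycle on the bundle $N=S_E$. Pushforward by $g$ simply regards a triple on $S_T$ as a triple on $S$. So we need $p^*[(\gamma,N,S_T)]=[\gamma]$ in $A_*(N)$. In the bundle $\mathrm{pr}_1\colon N\oplus N\to N$, the two sides are represented by $\mathrm{pr}_2^*\gamma$ and $\mathrm{pr}_1^*\gamma$. These are rationally equivalent, because two surjections between the same vector bundles induce the same pullback [Kr, Remark 2.1.5].

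### 2.3. The virtual pullback

We recall the definition from [Ma, Theorem 2.31 and Construction 3.6]. Let $\mathfrak C=\mathfrak C_{X/Y}$. The deformation space $M\to Y\times\mathbb P^1$ has fibre $\mathfrak C$ over $0$, and equals $Y\times(\mathbb P^1\setminus0)$ away from $0$.

The specialization $\sigma\colon A_*(Y)\to A_*(\mathfrak C)$ pulls a class back to $Y\times(\mathbb P^1\setminus0)$, extends it to $M$ in any way, and intersects with the zero fibre. For a triple $(V',E',T')$ on $M$ with $V'$ not contained in the zero fibre, the last step gives $([V'_0],E'_0,T'_0)$ [Kr, §2.2]. The diagonal of $M$ may fail to be separated, but on $M$ we use only the operations occurring in this definition.

The obstruction theory gives a closed embedding $\iota\colon\mathfrak C\to\mathfrak E=[N_1/N_0]$, and by definition $f^!_\phi=(p_{\mathfrak E}^*)^{-1}\iota_*\sigma$. Writing $\pi\colon N_1\to\mathfrak E$ for the quotient map, we get
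$$p_{N_1}^*\,f^!_\phi=\pi^*\iota_*\sigma.\tag{3}$$

### 2.4. The defining chart

Choose a smooth surjection $Y'\to Y$ and an étale surjection $U\to X\times_YY'$, with $Y'$ and $U$ affine schemes. Embed $U$ over $Y'$ as a closed subscheme of $W=\mathbb A^n\times Y'=\operatorname{Spec}A$, with ideal $I$.

By construction [Ma, proof of Theorem 2.31], the classical deformation space of $U\subset W$ is a smooth atlas of $M$, compatibly with the maps to $Y\times\mathbb P^1$. Over the affine line with coordinate $t$ at $0$, this atlas is the spectrum of
$$R=A[t,I/t]\subset A[t,t^{-1}].$$
Its zero fibre is $C_{U/W}=\operatorname{Spec}\bigoplus_m I^m/I^{m+1}$, which maps to $\mathfrak C$ through
$$[C_{U/W}/\mathbb G_a^n]=\mathfrak C\times_XU.$$

The schemes $U_V\subset W_V$ describe $\mathfrak C':=\mathfrak C_{X_V/V}$ in the same way. There is a canonical closed embedding $\mathfrak C'\subset\mathfrak C_V=\mathfrak C\times_YV$ [Ma, Proposition 2.26]. Over $U$ it is the quotient by $\mathbb G_a^n$ of the usual embedding
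$$C_{U_V/W_V}\subset C_{U/W}\times_WW_V.\tag{4}$$
Thus (4) is the pullback of $\mathfrak C'\subset\mathfrak C_V$ to the atlas.

## 3. Two applications of the projective bundle identity

**Lemma 1.** *Let $N$ be a vector bundle of rank $n$ on $S$, and let $D\subset N$ be a closed subcone of pure dimension $m$. Then $c(N)\cap s(D)$ has no terms of dimension less than $m-n$, and*
$$[D]=p_N^*\{c(N)\cap s(D)\}_{m-n}\quad\text{in }A_m(N).$$

*Proof.* On $\rho\colon\mathbb P(N\oplus1)\to S$, write
$$[\overline D]=\sum_{j=0}^n h^j\cap\rho^*\alpha_j,\qquad\alpha_j\in A_{m-n+j}(S).$$
Restricting to $N$, where $\mathcal O(1)$ is trivial, gives $[D]=p_N^*\alpha_0$. Applying $\rho_*((1-h)^{-1}\cap-)$ instead gives, by (1),
$$s(D)=c(N)^{-1}\cap(\alpha_0+\dots+\alpha_n).$$
Both assertions follow. ∎

**Lemma 2.** *If $[C_1/K_1]$ and $[C_2/K_2]$ are global presentations of a cone stack $\mathfrak D$ over $S$, then $c(K_1)\cap s(C_1)=c(K_2)\cap s(C_2)$.*

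*Proof.* Put $Z=C_1\times_{\mathfrak D}C_2$, and abbreviate $C=C_1$ and $K=K_2$. We show that $Z$ is a cone and that $s(Z)=c(K)^{-1}\cap s(C)$. By symmetry, both sides of the lemma then equal $c(K_1)c(K_2)\cap s(Z)$.

The projection $\psi\colon Z\to C$ is a $K$-torsor, equivariant for scaling, with fibre $K$ over the vertex. Over an affine chart of $S$ it has an equivariant section, because $C$ is then affine and $\mathbb G_m$ is linearly reductive. So $Z$ is a cone, and $\psi$ is locally the projection $K\oplus C\to C$ (compare [BF, §1]).

Let $L=\mathcal O(-1)\subset(C\oplus1)\times_S\overline C$ be the tautological line bundle on $q\colon\overline C\to S$. Let
$$F\subset(Z\oplus1)\times_S\overline C$$
be its preimage under $\psi\oplus1$. Locally $F=q^*K\oplus L$, so $F$ is a vector bundle on $\overline C$ with an exact sequence
$$0\to q^*K\to F\to L\to0.$$
The closed substack $\mathbb P(F)\subset\overline Z\times_S\overline C$ has projective projections $b$ to $\overline Z$ and $\rho$ to $\overline C$, and $b^*\mathcal O(1)=\mathcal O(1)$.

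A point of $\mathbb P(F)$ over a scheme-valued point $z$ of $Z$ is a line in $C\oplus1$ containing $(\psi(z),1)$. There is exactly one such line, so $b$ is an isomorphism over the dense open substack $Z\subset\overline Z$. Also $b^{-1}(Z)=\rho^{-1}(C)\setminus\mathbb P(q^*K)$ is dense in $\mathbb P(F)$, since $C$ is dense in $\overline C$ and $\mathbb P(q^*K)$ is a hyperplane in each fibre. Hence
$$[\overline Z]=b_*[\mathbb P(F)]=b_*\rho^*[\overline C].$$
The projection formula, (1), and the Whitney formula $c(F)=c(q^*K)(1-h)$ on $\overline C$ now give
$$s(Z)=q_*\rho_*\big((1-h)^{-1}\cap\rho^*[\overline C]\big)=q_*\big(c(F)^{-1}\cap[\overline C]\big)=c(K)^{-1}\cap s(C).\qquad∎$$

## 4. Specializing a triple

**Lemma 3.** *The cone stack $\mathfrak C'=\mathfrak C_{X_V/V}$ is empty or of pure dimension $\dim V$, and*
$$\sigma[(V,E,T)]=\tau_{\mathfrak C}[\mathfrak C'].$$

*Proof.* Let $\widetilde V$ be the reduced closure of the integral open substack $V\times(\mathbb P^1\setminus0)$ in $M_V=M\times_YV$. Closed embeddings, vector bundles and projective morphisms are stable under base change, so $(\widetilde V,M_E,M_T)$ is a triple on $M$. It extends the pullback of $(V,E,T)$. By the definition of $\sigma$ and by (2),
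$$\sigma[(V,E,T)]=[([\widetilde V_0],\mathfrak C_E,\mathfrak C_T)]=\tau_{\mathfrak C}[\widetilde V_0].$$
The fibre $\widetilde V_0$ is an effective Cartier divisor in an integral stack of dimension $\dim V+1$. It therefore remains to prove that $\widetilde V_0=\mathfrak C'$ as closed substacks of $\mathfrak C_V$.

This can be checked on a smooth atlas, and reduced closures commute with smooth pullback. Use the chart of §2.4, and let $\operatorname{Spec}B$ be an affine open subscheme of $W_V$. The ring $B$ is reduced, since $W_V$ is smooth over $V$. The corresponding chart of $M_V$ is $\operatorname{Spec}(R\otimes_AB)$, and its locus $t\ne0$ is $\operatorname{Spec}B[t,t^{-1}]$. The closure of this locus has coordinate ring
$$\operatorname{im}\big(A[t,I/t]\otimes_AB\to B[t,t^{-1}]\big)=B[t,IB/t].$$
Setting $t=0$ gives the quotient $\bigoplus_m(IB)^m/(IB)^{m+1}$ of $\big(\bigoplus_m I^m/I^{m+1}\big)\otimes_AB$. This is exactly the closed subscheme (4). ∎

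## 5. Proof of the theorem

View $\mathfrak C'$ as a closed cone substack of $\mathfrak E_V$, and let $D\subset(N_1)_V$ be its preimage. Then $D$ is a closed subcone and $\mathfrak C'=[D/(N_0)_V]$ is a global presentation. Together with Lemma 2, this proves (a).

On $X_V$, omitting pullbacks of bundles from the notation, put
$$\beta=c(N_1)\cap s(D)=c(\mathbb E^\vee)^{-1}\cap s(\mathfrak C').$$
By naturality,
$$\tau_X\beta=c(\mathbb E^\vee)^{-1}\cap s(f;V,E,T).\tag{5}$$
The cone $D$ is empty or of pure dimension $\dim V+\operatorname{rk}N_0$. By Lemma 1, $\beta$ has no terms of dimension less than $\dim V+r$, and $[D]=p_{N_1}^*\{\beta\}_{\dim V+r}$. Since $\tau_X$ lowers dimension by $\operatorname{rk}E$, part (c) follows from (5).

Finally, (3), Lemma 3 and naturality give
$$p_{N_1}^*f^!_\phi[(V,E,T)]=\pi^*\iota_*\tau_{\mathfrak C}[\mathfrak C']=\tau_{N_1}[D]=p_{N_1}^*\,\tau_X\{\beta\}_{\dim V+r}=p_{N_1}^*\{\tau_X\beta\}_{d+r}.$$
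As $p_{N_1}^*$ is injective, (5) gives (b). ∎
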